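\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OS}{\operatorname{OS}_{\rm rand}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{\lVert #1\rVert_\infty}

\title{The Online Steinitz Problem at Every Failure Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the online Steinitz problem, $T$ vectors from the Euclidean unit ball of $\R^d$, with sum zero, are written into an array one at a time and irrevocably. The cost is the largest norm of a prefix sum of the array. Russo and Wei (2026) found the optimal cost when the failure probability $\delta$ is polynomially small and when it is zero. In between, their upper bound contains the term $\sqrt{\log T\log(1/\delta)}$. We show that this term is not optimal. For all $d\ge2$ and $\delta\le1/2$, the optimal cost is
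\[
 \min\Bigl\{\sqrt T,\ \log T+\sqrt{d\log(2+T/d)}+\sqrt{\log(1/\delta)}\Bigr\}
\]
up to a factor $O(\log\log T)$. The factor is constant when $\log(1/\delta)\ge dT^{\varepsilon}$ for a fixed $\varepsilon>0$. Our algorithms use a tilted version of Aden-Ali's signer inside a search tree that is rebuilt as errors appear.
\end{abstract}

\section{Introduction}

Steinitz \cite{Ste13} proved that unit-ball vectors in $\R^d$ with sum zero can be rearranged so that all prefix sums are bounded in terms of $d$ alone. Russo and Wei \cite{RW26} recently posed the online version. An array has $T$ empty cells, and vectors $v_1,\dots,v_T\in\R^d$ with $|v_t|\le1$ and $\sum_tv_t=0$ are revealed in turn. Here and below $|\cdot|$ is the Euclidean norm. Each vector must be written into an empty cell before the next one is revealed. If cell $j$ ends up holding $v_{\pi(j)}$, the \emph{prefix discrepancy} is $\max_k|\sum_{j\le k}v_{\pi(j)}|$. In their notation, $\OS(d,T,\delta)$ is the least bound on this quantity that a randomized algorithm meets with probability at least $1-\delta$ on each input fixed in advance.

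For $d=1$ they show that the answer is $\Theta(\log T)$ for all $\delta\le1/2$, so we assume $d\ge2$. Deterministic algorithms then have optimal cost $\Theta(\sqrt T)$. For randomized algorithms, with $d_*=\min\{d,T\}$ and $0<\delta\le1/2$, they prove
\begin{align}
 \OS(d,T,\delta)&=O\Bigl(\min\Bigl\{\sqrt T,\ \log T+\sqrt{\bigl(d_*+\log(1/\delta)\bigr)\log(2+T/d_*)}\Bigr\}\Bigr),\label{eq:oldupper}\\
 \OS(d,T,\delta)&=\Omega\Bigl(\log T+\sqrt{d_*\log(2+T/d_*)}\Bigr).\label{eq:oldlower}
\end{align}
These are \cite[Lemma 4.2]{RW26} and \cite[Theorem 5.1]{RW26}, the latter in the form displayed at the end of its proof. The two bounds agree when $\delta$ is polynomially small. They leave open the passage from the randomized regime to the deterministic one.

\medskip
\noindent\textbf{Question.} \emph{How does the optimal prefix discrepancy grow as $\delta$ tends to zero? In particular, must $\log(1/\delta)$ be multiplied by the depth $\log T$ of the routing tree?}

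\subsection{Our results}

Logarithms are natural unless a base is shown. Put
\[
 \Gamma=\min\Bigl\{\sqrt T,\ \log T+\sqrt{d\log(2+T/d)}+\sqrt{\log(1/\delta)}\Bigr\}
\]
and
\begin{equation}\label{eq:params}
 m=d+\log T+\log(1/\delta),\qquad \kappa=\frac{m}{d+\log T},\qquad h=\max\{1,\lceil\log_2(T/m)\rceil\}.
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $d\ge2$, $T\ge2$ and $0<\delta\le1/2$,
\[
 c\,\Gamma\le\OS(d,T,\delta)\le C\omega\,\Gamma,\qquad
 \omega=\min\Bigl\{\log(1+\kappa),\ \log(1+h),\ 1+\frac{h}{\log(1+\kappa)}\Bigr\}.
\]
If $\kappa\ge h^2$, the upper bound also holds with $\sqrt{\log(1+h)}$ in place of $\omega$.
\end{theorem}

\paragraph{Nearly tight bounds for all parameters.}
Since $h\le\log_2T$, the theorem determines $\OS$ up to a factor $O(\log\log T)$ for every $d$ and $\delta$. By comparison, \eqref{eq:oldupper} can exceed $\Gamma$ by a factor of order $\sqrt{\log T}$. For polynomially small $\delta$ we have $\kappa=O(1)$ and recover the tight bound of \cite{RW26}.

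\paragraph{Tight bounds for very small failure probabilities.}
Fix $\varepsilon>0$. If $\log(1/\delta)\ge dT^\varepsilon$, the third entry of $\omega$ is $O_\varepsilon(1)$, and so
\[
 \OS(d,T,\delta)=\Theta_\varepsilon\Bigl(\sqrt{\min\{T,\log(1/\delta)\}}\Bigr).
\]
The following table compares orders of magnitude for fixed $d$ and fixed $0<\varepsilon<1$.
\begin{center}
\begin{tabular}{llll}
\toprule
$\log(1/\delta)$ & Upper bound \eqref{eq:oldupper} & New upper bound & Lower bound\\
\midrule
$\log T$ & $\log T$ & $\log T$ & $\log T$\\
$\log^2T$ & $\log^{3/2}T$ & $\log T\,\log\log T$ & $\log T$\\
$\log^4T$ & $\log^{5/2}T$ & $\log^2T\,\sqrt{\log\log T}$ & $\log^2T$\\
$T^\varepsilon$ & $T^{\varepsilon/2}\sqrt{\log T}$ & $T^{\varepsilon/2}$ & $T^{\varepsilon/2}$\\
\bottomrule
\end{tabular}
\end{center}
The algorithms are explicit and are given $\delta$. As in \cite{RW26}, they also handle inputs with an unknown nonzero total. We make no attempt to match the $O(dT\log T)$ running time obtained there.

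\paragraph{The method.}
In a fixed routing tree, a prefix sum is a weighted sum of about $\log T$ subgaussian errors. An unlikely event can align them all, which accounts for the term $\sqrt{\log T\log(1/\delta)}$. In Section~\ref{sec:reduction} we build local rules whose error $E$ is unlikely to make $|a+E|^2$ much larger than $|a|^2$, however large the prescribed vector $a$ is. Taking $a$ to be the error made so far, we can make successive errors add in squares.

A single rule can do this only if the earlier error has a simple form on its interval. In Section~\ref{sec:alarms} we rebuild the tree after rare events, in such a way that the errors fall into $O(\log\log T)$ classes with this property. Section~\ref{sec:few} gives a second algorithm, which loses only a constant factor while splitting $\kappa^{\Omega(1)}$ ways at once. Sections~\ref{sec:apps} and~\ref{sec:lower} complete the proof of Theorem~\ref{thm:main}.

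\paragraph{What remains open.}
The natural final statement is $\OS=\Theta(\Gamma)$ for all $\delta$. We prove it only where $\omega$ is bounded. For example, we do not know whether cost $O(\log T)$ is possible for $d=2$ and $\delta=\exp(-\log^2T)$.

\subsection{Related work}

\paragraph{The Steinitz lemma, offline and online.}
Offline, the bound $d$ holds in every norm \cite{GS80}, and a recent preprint gives $O(\sqrt d)$ in the Euclidean norm \cite{OAI26}; see \cite{BN26} for background. The closest earlier work is \cite{RW26}, whose bounds are the best previous ones we know for the online problem. From it we take routing through a tree of intervals, the extra coordinate that balances counts, conditioning along a path, and deterministic ordering near the leaves.

\paragraph{Online vector balancing.}
Alweiss, Liu and Sawhney \cite{ALS21} gave an online signer with logarithmic discrepancy against oblivious inputs. Kulkarni, Reis and Rothvoss \cite{KRR24} obtained signed sums that are subgaussian at constant scale. Aden-Ali \cite{AA26}, building on \cite{LSS22}, achieved this efficiently by coupling three Gaussian walks. We use his transition rule and change only the initial distribution. The change of measure in our analysis is the one behind Jarzynski's equality \cite{Jar97}. Unequal splits are handled by the bit-by-bit rounding of \cite{LSV86}; see \cite{HPVX25} for iterated rounding in online multicolor discrepancy. The new term in our lower bound comes from guessing the replies to Spencer's adversary \cite{Spe77}, as is done for signing in \cite{KRR24}.

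\paragraph{Search trees.}
The classes in Section~\ref{sec:alarms} borrow the indexing of Fenwick trees \cite{Fen94} and the insertion rule of 2--3 trees \cite{AHU74}, in the spirit of the logarithmic method \cite{BS80}. Section~\ref{sec:few} uses weight-balanced search trees \cite{Meh75} and a standard softmax potential.

\section{The splitting-to-ordering reduction}\label{sec:reduction}

We first remove the capacity constraints, so that the tree may change during the run. We then construct the local rules. Throughout, $D=d+1$, all streams have length at most $T$ and lie in the unit ball, and $\sn F=\max_k|F(k)|$. A \emph{tape} is the private randomness of a subroutine. Different tapes are independent.

\subsection{From buckets to positions}

For an arbitrary total, define the residuals
\[
 \res_k=\sum_{j\le k}v_{\pi(j)}-\frac kT\sum_{t=1}^Tv_t,\qquad \res_{\max}=\max_k|\res_k|.
\]
For zero-sum inputs, $\res_{\max}$ is the prefix discrepancy. By \cite[Proposition 3.2]{RW26}, a deterministic online algorithm orders any $N$ unit-ball vectors with $\res_{\max}=O(\sqrt N)$.

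For an interval $I$, let $U_I$ be the distribution function of the uniform measure on $I$. A \emph{router} with $n$ buckets assigns each arriving $z_t\in\R^D$ a bucket $\beta_t\in\{1,\dots,n\}$, with no limit on the loads. Its \emph{error} is the function
\[
 x=\sum_tz_t\bigl(U_{[\beta_t-1,\beta_t]}-U_{[0,n]}\bigr):[0,n]\to\R^D.
\]
It is affine between integers, and at an integer $k$ it equals $\sum_tz_t(\mathbf 1\{\beta_t\le k\}-k/n)$.

\begin{lemma}[Capacity repair]\label{lem:buckets}
A router with $n\le T$ buckets, run on $z_t=(v_t,1)/\sqrt2$, yields an online ordering with $\res_{\max}=O(\sn x+\sqrt{T/n})$, where $x$ is the final error.
\end{lemma}

\begin{proof}
Let $k_j=\lfloor jT/n\rfloor$, and give bucket $j$ the cells $k_{j-1}+1,\dots,k_j$. If bucket $\beta_t$ is full, move $v_t$ cyclically to the right until it finds a bucket with room. The router is not told of these moves. Inside each bucket, use the deterministic algorithm above.

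Put $\rho=\sqrt2\sn x+1$ and $P_j=|\{t:\beta_t\le j\}|$. The last coordinate of $x$ gives $|P_j-k_j|\le\rho$. Let $f_j$ count the vectors that move from bucket $j$ to the next one, and set $f_0=f_n$. Every bucket ends exactly full, so $k_j=P_j+f_0-f_j$. The bucket $i$ that stores $v_T$ was never full before, so $f_i=0$. Hence
\[
 f_j=(P_j-k_j)-(P_i-k_i)\le2\rho\qquad\text{for all }j.
\]
The set of vectors stored in the first $j$ buckets differs from $\{t:\beta_t\le j\}$ in at most $f_0+f_j\le4\rho$ elements. With the first $d$ coordinates of $x$, this gives $|\res_{k_j}|\le5\rho$. Any other residual is a convex combination of two of these plus a residual within one bucket, and the latter is $O(\sqrt{T/n})$.
\end{proof}

\subsection{Anchored splitters}

In a \emph{search tree}, a node $u$ has an interval $I_u=[p,q]$ with integer endpoints and an integer split point $c_u\in(p,q)$. Its children have the intervals $[p,c_u]$ and $[c_u,q]$. Let $\lambda_u=(c_u-p)/(q-p)$. Let $\Lambda_u$ be the tent function that vanishes outside $I_u$, equals $1$ at $c_u$, and is affine on both child intervals.

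Suppose $u$ sends a vector to the child interval $I'$, and write $\xi=1$ for left and $\xi=0$ for right. Then
\begin{equation}\label{eq:tent}
 U_{I'}-U_{I_u}=(\xi-\lambda_u)\Lambda_u.
\end{equation}
So a vector $z$ that descends from $[0,n]$ to a bucket adds $\sum_u(\xi_u-\lambda_u)\Lambda_uz$ to $x$, where $u$ runs over the nodes visited. This is the path identity of \cite[Lemma 2.2]{RW26} for a single vector. In this form it remains valid when the tree changes between arrivals.

Fix $\gamma=1/304$.

\begin{lemma}[Anchored splitter]\label{lem:splitter}
For every $\lambda\in[0,1]$ and $a\in\R^D$ there is a randomized online rule that outputs $\xi_i\in\{0,1\}$ on receiving $z_i$, such that for every fixed stream its error $E=\sum_i(\xi_i-\lambda)z_i$ satisfies
\begin{equation}\label{eq:splitter}
 \E\exp\ip{2\gamma a+\eta}{E}\le2\exp(19|\eta|^2)\qquad\text{for all }\eta\in\R^D.
\end{equation}
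\end{lemma}

We call this rule a \emph{splitter} with \emph{anchor} $a$. The right side of \eqref{eq:splitter} does not depend on $a$.

\begin{proof}
Put $\theta=2\gamma a$. We use the following result of Aden-Ali \cite[Propositions 4 and 5, Lemma 6]{AA26}. For each $|z|\le1$ there is a Markov kernel on $\R^D$ that moves by $-z$, $0$ or $z$ and preserves $N(0,I_D)$. Moreover, the moves from any three states can be coupled so that their three coefficients sum to $\pm1$.

Start three chains from $N(6\theta,I_D)$, move them with this coupling at each arrival, and output the sum of the coefficients as a sign. The signed sum $S$ of the stream is the sum of the three displacements. Each has the law of $Y'-Y$, where $Y$ and $Y'$ are the first and last states of a single chain. Let $\E_0$ refer to that chain started from $N(0,I_D)$, so that $Y$ and $Y'$ are both standard Gaussian under $\E_0$. The ratio of the two initial densities is $\exp(6\ip\theta Y-18|\theta|^2)$. H\"older's inequality, this change of measure, and Cauchy--Schwarz give
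\begin{align}
 \E e^{\ip{\theta+\eta}S}\le\E e^{3\ip{\theta+\eta}{Y'-Y}}
 &=e^{-18|\theta|^2}\,\E_0\,e^{3\ip{\theta+\eta}{Y'}+3\ip{\theta-\eta}Y}\notag\\
 &\le e^{-18|\theta|^2+9|\theta+\eta|^2+9|\theta-\eta|^2}=e^{18|\eta|^2}.\label{eq:signer}
\end{align}

Next choose $r$ and a multiple $\tilde\lambda\in[0,1]$ of $2^{-r}$ with $T|\lambda-\tilde\lambda|\le1/(4+4|\theta|)$. Take $r$ independent signers as above. On receiving $z_i$, set $\xi=\tilde\lambda$ and do the following for $j=r,\dots,1$: if $\xi$ is an odd multiple of $2^{-j}$, pass $z_i$ to signer $j$ and add $2^{-j}$ times its sign to $\xi$. This ends with $\xi\in\{0,1\}$, and
\[
 E=\sum_j2^{-j}S_j+e,\qquad |e|\le\frac1{4+4|\theta|},
\]
where $S_j$ is the signed sum of signer $j$. The stream of signer $j$ is determined by the tapes of the signers $j'>j$, so $S_j$ satisfies \eqref{eq:signer}. By H\"older's inequality, so does $\sum_j2^{-j}S_j$. Finally, $\ip{\theta+\eta}e\le\frac14+\frac14|\eta|\le\log2+|\eta|^2$.
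\end{proof}

\subsection{Combining anchored errors}

\begin{lemma}\label{lem:compose}
Fix a stream and a search tree in which each node $u$ has its own splitter, with ratio $\lambda_u$, anchor $a_u$ and error $E_u$.
\begin{enumerate}
\item[(i)] For every set $A$ of nodes,
\[
 \E\exp\Bigl(\gamma\sum_{u\in A}\bigl(|a_u+E_u|^2-|a_u|^2\bigr)\Bigr)\le2^{D|A|}.
\]
\item[(ii)] Suppose the tree consists of at most $s$ levels of midpoint splits of an interval $I$. Let $F:I\to\R^D$ be affine, let $M=\max_I|F|$, and suppose $a_u=F(c_u)/s$. Then for every $k\in I$,
\[
 \E\exp\Bigl(\frac\gamma s\Bigl(\Bigl|F(k)+\sum_u\Lambda_u(k)E_u\Bigr|^2-M^2\Bigr)\Bigr)\le2^{s+D}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The tapes of the strict ancestors of $u$ determine the stream reaching $u$. Integrate out the tapes from the deepest nodes upward, using \eqref{eq:splitter} and Jensen's inequality at each node. For fixed $\alpha_u\in[0,1]$ and $\eta_u\in\R^D$, this gives
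\begin{equation}\label{eq:product}
 \E\exp\Bigl(\sum_u\alpha_u\ip{2\gamma a_u+\eta_u}{E_u}\Bigr)\le\prod_u\bigl(2e^{19|\eta_u|^2}\bigr)^{\alpha_u}.
\end{equation}
Recall that if $\eta\sim N(0,\sigma I_D)$, then $e^{\ip\eta E}$ has mean $e^{\sigma|E|^2/2}$ and $e^{t|\eta|^2}$ has mean $(1-2t\sigma)^{-D/2}$.

For (i), let $\alpha$ be the indicator of $A$, and average \eqref{eq:product} over independent $\eta_u\sim N(0,2\gamma I_D)$. Each node of $A$ contributes the factor $2(4/3)^{D/2}\le2^D$.

For (ii), write $I=[p,q]$. The product $(k-p)(q-k)$ equals the same product for the half of $I$ containing $k$, plus $|I|^2/4$ times the root's tent at $k$. Iterating gives $\sum_u\Lambda_u(k)|I_u|^2/4\le(k-p)(q-k)$. Also $|k-c_u|\le|I_u|/2$ whenever $\Lambda_u(k)>0$. With $F'$ the slope of $F$, we get
\begin{equation}\label{eq:parabola}
 \sum_u\Lambda_u(k)|F(k)-F(c_u)|^2\le|F'|^2(k-p)(q-k)\le M^2-|F(k)|^2,
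\end{equation}
because the middle expression is the gap between $|F|^2$ and its chord.

Put $\Delta=\sum_u\Lambda_u(k)E_u$. Apply \eqref{eq:product} with $\alpha_u=\Lambda_u(k)$ and $\eta_u=\eta+2\gamma(F(k)-F(c_u))/s$. Since $\sum_u\alpha_u\le s$ and $152\gamma^2/s^2\le\gamma/s$, inequality \eqref{eq:parabola} yields
\[
 \E\exp\ip{2\gamma F(k)/s+\eta}{\Delta}\le2^s\exp\Bigl(38s|\eta|^2+\frac\gamma s\bigl(M^2-|F(k)|^2\bigr)\Bigr).
\]
Average over $\eta\sim N(0,(2\gamma/s)I_D)$. The left side becomes $\E\exp\bigl(\frac\gamma s(|F(k)+\Delta|^2-|F(k)|^2)\bigr)$, and $e^{38s|\eta|^2}$ has mean $2^{D/2}$.
\end{proof}

\section{Routing with alarms}\label{sec:alarms}

In this section $n=2^h\le T$ with $h\ge1$. The router has an integer parameter $K\ge1$, the number of alarms it tolerates, and a threshold $b$. Set
\[
 L=2\lceil\log_2(Kh+1)\rceil,\qquad b'=b+L(D+L)/\gamma.
\]

\subsection{The routing algorithm}

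We start from the dyadic search tree on $[0,n]$, whose internal nodes have depths $1,\dots,h$. Above the root we add an artificial node of depth $0$. The router maintains a growing set of \emph{promoted} nodes, closed under taking ancestors. Initially only the artificial node is promoted.

\paragraph{Blocks.}
Let $u$ have depth $j\ge1$, and let $s$ be the largest power of two dividing $j$. The \emph{block} $B$ rooted at $u$ consists of $u$ and its internal descendants of depth less than $j+s$. Its \emph{size} is $s$, its interval is $I_B=I_u$, and its \emph{guard} is the ancestor of $u$ at depth $j-s$. The block is \emph{waiting} until its guard is promoted, then \emph{active} until its root is promoted, and then \emph{finished}.

Every unpromoted node lies in exactly one active block. Indeed, the blocks containing a node of depth $i$ have root depths $i=j_0>j_1>\cdots$, where $j_{r+1}$ is $j_r$ with its lowest binary one deleted. The guard of each is the root of the next, or the artificial node. Exactly one of them has a promoted guard and an unpromoted root.

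The roots of blocks of size $s$ lie at odd multiples of $s$. This gives the following property.
\begin{itemize}
\item[(B)] While a block of size $s$ is active, all blocks of size $s$ rooted above it are finished, and all those rooted below it are waiting.
\end{itemize}

\paragraph{Pivots.}
The midpoints of the promoted nodes, other than the artificial one, are called \emph{pivots}. They are arranged in a separate, shallow tree by means of ranks.

\begin{lemma}\label{lem:ranks}
As pivots are inserted, one can deterministically maintain positive integer ranks so that ranks never decrease, any two pivots of equal rank are separated by one of larger rank, and $N$ pivots have ranks at most $2\log_2(N+1)$.
\end{lemma}

\begin{proof}
Give each pivot a level. The pivots of level greater than $\ell$ cut $[0,n]$ into \emph{$\ell$-gaps}, each of which will contain at most two pivots of level $\ell$. A new pivot enters level $1$. A pivot entering level $\ell$ takes rank $2\ell$ if its $\ell$-gap has no pivot of that level, and rank $2\ell-1$ if it has one. If the gap already has two, the middle one of the three leaves and enters level $\ell+1$. The other two, now in different $\ell$-gaps, take rank $2\ell$.

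The first two properties are immediate. The $\ell$-gaps change only through these splits, so after the first split every $\ell$-gap contains a pivot of level $\ell$. Hence the number $N_\ell$ of pivots of level at least $\ell$ satisfies $N_\ell\ge2N_{\ell+1}+1$ whenever $N_\ell>0$. The top level is therefore at most $\log_2(N+1)$.
\end{proof}

The \emph{current search tree} splits each interval at the pivot of largest rank in its interior. An interval with no interior pivot is dyadic, and there the tree continues with the unpromoted dyadic nodes. By Lemma~\ref{lem:ranks}, the following holds.
\begin{itemize}
\item[(P)] The interval of a pivot of rank $r$ contains no other pivot of rank at least $r$ in its interior. Each of its endpoints is $0$, $n$, or a pivot of rank greater than $r$.
\end{itemize}

\paragraph{The router.}
We keep a function $F_s$ for each block size $s$ and a function $G_r$ for each rank $r\le L$. All of them map $[0,n]$ to $\R^D$ and start at zero. The run is divided into phases.
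\begin{enumerate}
\item \emph{Start of a phase.} Each pivot $c$, of rank $r(c)$, gets a new splitter with anchor $a_c=G_{r(c)}(c)$. In each block $B$ that has just become active, of size $s$ say, every node $u$ gets a new splitter with anchor $F_s(c_u)/s$. We also record $M_B=\max_{I_B}|F_s|$. Blocks that were already active keep their splitters.
\item \emph{Arrival.} Route $z_t$ down the current search tree. A visited node $u$ adds $(\xi_u-\lambda_u)\Lambda_uz_t$ to $G_r$ if it is a pivot of rank $r$, and to $F_s$ if it lies in an active block of size $s$.
\item \emph{Test.} An active block $B$ of size $s$ is \emph{overloaded} at an integer $k\in I_B$ if
\[
 |F_s(k)|^2>M_B^2+sb.
\]
A set $A$ of pivots with distinct ranks is \emph{overloaded} if
\[
 \sum_{c\in A}\bigl(|G_{r(c)}(c)|^2-|a_c|^2\bigr)>b'.
\]
If anything is overloaded, raise an \emph{alarm} and end the phase. If some block is overloaded, also promote the root of the deepest such block and all its ancestors, inserting the new pivots from the top down. No tests are made after the $K$th alarm.
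\end{enumerate}

By \eqref{eq:tent}, $x=\sum_sF_s+\sum_rG_r$. There are at most $Kh$ pivots, so all ranks are at most $L$.

By (B), the function $F_s$ is affine on $I_B$ when a block $B$ of size $s$ becomes active, since only tents of strict ancestors of its root have contributed there. While $B$ is active, no other block changes $F_s$ on $I_B$. Thus only blocks visited by $z_t$ can become overloaded. Their roots lie on one path, so the promotion finishes all of them. By (P), the value $G_{r(c)}(c)$ equals $a_c$ plus the current error of the splitter at $c$.

\subsection{The routing guarantee}

\begin{theorem}\label{thm:alarms}
There is an absolute constant $C_0$ with the following property. If $b\ge C_0(D+\log T)$, then on every fixed stream, with probability at least $1-e^{-\gamma Kb/2}$,
\begin{equation}\label{eq:alarms}
 \sn x=O\Bigl(\sqrt{hb}\,\log\bigl(1+\min\{K,h\}\bigr)+\sqrt{LKb'}+LK\Bigr).
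\end{equation}
\end{theorem}

The theorem follows at once from Lemmas~\ref{lem:few} and~\ref{lem:count} below. The first is deterministic.

\subsection{From few alarms to small errors}

\begin{lemma}\label{lem:few}
If fewer than $K$ alarms are raised, then \eqref{eq:alarms} holds.
\end{lemma}

\begin{proof}
There are at most $K$ phases. We use the following fact, which is immediate by induction. If $y_0=0$ and $0\le y_i\le\sqrt{y_{i-1}^2+t_i}+1$ with $t_i\ge0$, then
\begin{equation}\label{eq:iterate}
 y_J\le\sqrt{t_1+\dots+t_J}+J.
\end{equation}

\emph{Blocks.} Fix a size $s$ and a root-to-leaf path of the dyadic tree. Let $B_1,\dots,B_J$, from top to bottom, be the blocks of size $s$ rooted on this path that receive a vector. By (B), they are active in this order and in different phases, so $J\le\min\{K,h/s\}$. Let $y_i$ be the maximum of $|F_s|$ on $I_{B_i}$ just after the last vector of $B_i$, and let $y_0=0$. Then $M_{B_i}\le y_{i-1}$.

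The block $B_i$ was not overloaded before its last vector. By \eqref{eq:tent}, that vector changes $F_s$ by $z_t$ times a difference of two distribution functions, so by at most $1$ in norm. Hence $y_i\le\sqrt{y_{i-1}^2+sb}+1$. On the leaf's interval the final value of $|F_s|$ is at most $y_J$. Since $J\le h\le b$, inequality \eqref{eq:iterate} gives
\[
 \sn{F_s}\le2\sqrt{\min\{Ks,h\}\,b}.
\]
Sum over the powers of two $s\le h$. Those with $s\le h/K$ form a geometric series with sum $O(\sqrt{hb})$, and at most $1+\log_2\min\{K,h\}$ others remain. This gives the first term of \eqref{eq:alarms}.

\emph{Pivots.} By (P), and because ranks never decrease, $G_r$ is piecewise affine with breakpoints at pivots of current rank at least $r$. It vanishes at $0$ and $n$. So $\sn{G_r}$ is zero or is attained at such a pivot. During a phase, $G_r$ does not change at pivots of rank greater than $r$.

Consider the moment just before the last arrival of phase $i$. Let $t_{r,i}$ be the largest of $0$ and the numbers $|G_r(c)|^2-|a_c|^2$ over pivots $c$ of rank $r$. At that moment, $\sn{G_r}^2$ exceeds its value at the start of the phase by at most $t_{r,i}$. No set is overloaded, so $\sum_rt_{r,i}\le b'$. The last arrival visits at most one pivot of each rank, so it changes each $G_r$ by at most $1$. By \eqref{eq:iterate} and Cauchy--Schwarz,
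\[
 \sum_r\sn{G_r}\le\sum_r\Bigl(\sum_it_{r,i}\Bigr)^{1/2}+LK\le\sqrt{LKb'}+LK.\qedhere
\]
\end{proof}

\subsection{Counting alarms}

The stream reaching a block depends on the alarms, and the alarms depend on that block's tapes. We break this dependence with a union bound over all possible sequences of alarms.

\begin{lemma}\label{lem:count}
If $C_0$ is large enough, then $K$ alarms are raised with probability at most $e^{-\gamma Kb/2}$.
\end{lemma}

\begin{proof}
Draw in advance the tapes of every block, and of every possible pivot in every phase. A \emph{script} lists times $t_1<\dots<t_K$ and a \emph{witness} for each time. A witness is either an active block with an integer in its interval, or a set of pivots with distinct ranks. The \emph{scripted run} makes no tests. It ends phase $i$ at time $t_i$ and, if the witness is a block, promotes that block's root and its ancestors. The script alone thus determines the search tree and the active blocks in each phase. We consider only scripts whose witnesses are valid for these.

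A real run with $K$ alarms defines a script. At each alarm we take the deepest overloaded block as witness if there is one, and an overloaded set otherwise. Up to time $t_K$, the real run coincides with the scripted run on the same tapes. So it suffices to bound, for each script, the probability that every witness is overloaded at its time in the scripted run.

Fix a script. Reveal first the pivot tapes, phase by phase, and then the block tapes, by increasing depth of the root.

The pivots in phase $i$ process a fixed part of the input, and their anchors depend only on the pivot tapes of earlier phases. By Lemma~\ref{lem:compose}(i) and Markov's inequality, a witness set is overloaded with conditional probability at most $2^{DL}e^{-\gamma b'}$.

Now consider a block $B$ of size $s$. Its stream and the initial affine function $F_s|_{I_B}$ are determined by the pivot tapes and the tapes of blocks rooted strictly above $B$, by induction on the depth of the root. By Lemma~\ref{lem:compose}(ii), $B$ is overloaded at the prescribed time and point with conditional probability at most $2^{h+D}e^{-\gamma b}$.

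Each of these events is determined as soon as its own tapes are revealed. Different witnesses have different tapes, since a witness block is finished at its alarm. Hence the bounds multiply.

Each entry of a script has at most $T$ choices of time. Its witness is one of at most $2T^2$ pairs of a block and a point, or one of at most $(Kh+1)^L\le2^{L^2}$ sets. Summing over scripts, the probability of $K$ alarms is at most
\[
 \Bigl(2T^3\,2^{h+D}e^{-\gamma b}+T\,2^{L(D+L)}e^{-\gamma b'}\Bigr)^K
 \le\Bigl((2^{D+1}T^4+T)\,e^{-\gamma b}\Bigr)^K\le e^{-\gamma Kb/2}.\qedhere
\]
\end{proof}

\section{Routing to few buckets}\label{sec:few}

When $m$ is much larger than the number of buckets, the dependence on that number disappears. We use a softmax potential. Vectors with a sizable component along the large errors are placed greedily. The others are nearly orthogonal to those errors, and they go through a tree adapted to the softmax weights.

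\begin{theorem}\label{thm:few}
There is an absolute constant $C_1$ with the following property. If $n\ge2$ and $m\ge C_1n^{18}(D+\log T)$, there is a router with $n$ buckets that, on every fixed stream, has $\sn x=O(\sqrt m)$ with probability at least $1-e^{-m}$.
\end{theorem}

\begin{proof}
In this proof $k$ ranges over $1,\dots,n-1$. Set $C_2=1+195/\gamma$ and
\[
 H=\sqrt{C_2m},\qquad \tau=\frac mn,\qquad g=\frac m{n^4H},\qquad b=\frac m{1300\,C_2^2n^9},\qquad K=\Bigl\lceil\frac{2m}{\gamma b}\Bigr\rceil.
\]
For $C_1$ large we have $b\ge5H\ge\max\{n,g\}$ and $\gamma b/2\ge nD+2\log T$. The potential
\[
 \Phi(x)=\tau\log\sum_k\exp\bigl(|x(k)|^2/\tau\bigr)
\]
satisfies $\Phi(x)\ge\sn x^2$ and $\Phi(0)\le m$. The router works in phases, each of which may end with an alarm. After the $K$th alarm it acts arbitrarily.

\paragraph{One phase.}
Let $x$ be the error at the start of a phase, and assume $\sn x\le H$; we verify this below. Let $w_k$ be the probability weights proportional to $\exp(|x(k)|^2/\tau)$. Define a linear functional, a quadratic form and a Euclidean norm by
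\[
 \ell(\Delta)=2\sum_kw_k\ip{x(k)}{\Delta(k)},\qquad
 R(z)=\frac1\tau\sum_kw_k\ip{x(k)}z^2,\qquad
 |z|_*^2=\frac{|z|^2+nR(z)}2.
\]
Call an arriving vector $z$ \emph{steep} if $nR(z)>1$, and \emph{flat} otherwise. Flat vectors have $|z|_*\le1$.

Placing $z$ in bucket $\beta$ changes $\ell$ by $f(\beta)=2\sum_kw_k\ip{x(k)}z(\mathbf 1\{\beta\le k\}-k/n)$. A steep vector is placed in a bucket minimizing $f$. Since $f(k)-f(k+1)=2w_k\ip{x(k)}z$, we have
\[
 \sum_k|f(k)-f(k+1)|\ge\frac{2\tau R(z)}H>\frac{2m}{n^2H}.
\]
So $\max f-\min f\ge2m/(n^3H)$. As $\sum_\beta f(\beta)=0$, it follows that $\min f\le-2g$.

Flat vectors are routed through the search tree that splits each interval at a $w$-weighted median of its interior points. Its nodes get new splitters for the norm $|\cdot|_*$. The anchor $a_u$ is defined by requiring $128\ip{a_u}E_*=\ell(\Lambda_uE)$ for all $E\in\R^D$.

At any moment of the phase, let $J$ be the number of steep vectors so far and let $E_u$ be the splitters' errors. Put
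\[
 Q=\sum_u|E_u|_*^2,\qquad V=\sum_u\bigl(|a_u+E_u|_*^2-|a_u|_*^2\bigr),\qquad W=32Q+gJ.
\]
After each arrival, the phase ends with an alarm if $V>b$. Otherwise, it ends without an alarm if $W\ge64b$.

\paragraph{The change in the potential.}
Let $\Delta=\Delta_{\rm f}+\Delta_{\rm s}$ be the error added so far in the phase, split between flat and steep vectors. Thus $\Delta_{\rm f}=\sum_u\Lambda_uE_u$ and $\sn{\Delta_{\rm s}}\le J$. We claim that
\begin{equation}\label{eq:drift}
 \Phi(x+\Delta)-\Phi(x)\le64V-W.
\end{equation}
Before the latest arrival we had $W<64b$. So now $Q\le(\sqrt{2b}+\sqrt n)^2\le6b$ and $J\le65b/g=g/(20C_2n)$. Therefore
\[
 \sn\Delta\le\sqrt{12nb}+J\le\frac\tau{3H}\le H.
\]
The numbers $y_k=2\ip{x(k)}{\Delta(k)}+|\Delta(k)|^2$ then satisfy $|y_k|\le\tau$, and $|\Delta(k)|^2\le\tau/9$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get
\[
 \Phi(x+\Delta)-\Phi(x)\le\sum_kw_k\bigl(y_k+y_k^2/\tau\bigr)\le\ell(\Delta)+N(\Delta),
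\]
where
\[
 N(\Delta)=\sum_kw_k\Bigl(2|\Delta(k)|^2+\frac8\tau\ip{x(k)}{\Delta(k)}^2\Bigr)\le2N(\Delta_{\rm f})+2N(\Delta_{\rm s}).
\]

The nodes $j$ levels below the root have disjoint interiors, each of weight at most $2^{-j}$. Minkowski's inequality over the levels, followed by Cauchy--Schwarz, gives $\sum_kw_k|\Delta_{\rm f}(k)|^2\le2\sum_u|E_u|^2$. As there are fewer than $n$ nodes, we also have $\ip{x(k)}{\Delta_{\rm f}(k)}^2\le n\sum_u\ip{x(k)}{E_u}^2$. Hence
\[
 N(\Delta_{\rm f})\le4\sum_u|E_u|^2+8n\sum_uR(E_u)\le16Q,\qquad
 N(\Delta_{\rm s})\le(2+8C_2n)J^2\le\frac{gJ}2.
\]
The choice of anchors gives $\ell(\Delta_{\rm f})=64(V-Q)$, and the greedy rule gives $\ell(\Delta_{\rm s})\le-2gJ$. Adding these estimates proves \eqref{eq:drift}.

By \eqref{eq:drift}, a phase that ends without an alarm does not increase $\Phi$. Any other phase, including an unfinished last one, increases $\Phi$ by at most $65b$. Indeed, the increase is at most $64b$ before its last arrival, and that arrival adds at most $4H+1\le b$. So, by induction, until the $K$th alarm,
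\[
 \sn x^2\le\Phi(x)\le m+65Kb\le C_2m=H^2.
\]
This justifies the assumption on $x$, and proves the required bound when there are fewer than $K$ alarms.

\paragraph{The number of alarms.}
Condition on the history at the start of a phase. This fixes the tree, the anchors, and which later vectors count as flat, while the tapes are new. By Lemma~\ref{lem:compose}(i) and a union bound over times, the phase ends with an alarm with conditional probability at most $T2^{nD}e^{-\gamma b}$. There are at most $T$ phases, so $K$ alarms occur with probability at most
\[
 \bigl(T^22^{nD}e^{-\gamma b}\bigr)^K\le e^{-\gamma bK/2}\le e^{-m}.\qedhere
\]
\end{proof}

\section{Applications to ordering}\label{sec:apps}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Take $m,\kappa,h$ from \eqref{eq:params}. If $m\ge T$, the deterministic algorithm has cost $O(\sqrt T)=O(\Gamma)$. Assume $m<T$, and let $n=2^h$. Since $m>2$, we have $n\le T$ and $T/n\le m$. Also $h=O(\log T)$, $h=O(\log(2+T/d))$ and $hm=O(T)$, so
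\begin{equation}\label{eq:Gamma}
 m+h(d+\log T)=O(\Gamma^2).
\end{equation}
By Lemma~\ref{lem:buckets}, it suffices to bound the error of a router with $n$ buckets.

In the first two cases below we apply Theorem~\ref{thm:alarms} with some $K\le\kappa$ and $b=C'm/K$, where $C'=\max\{2C_0,2/\gamma\}$. Then $b\ge C_0(D+\log T)$, and the failure probability is at most $e^{-m}\le\delta$.

\emph{The factors $\log(1+\kappa)$ and $\log(1+h)$.} Take $K=\min\{h,\lfloor\kappa\rfloor\}$. Then $hb=O(\Gamma^2)$ by \eqref{eq:Gamma}. Since $D+L=O(b)$ and $K\le b$, the last two terms of \eqref{eq:alarms} are $O(L\sqrt{Kb})$. Moreover,
\[
 L=O\bigl(\log(1+K)+\log(h/K)\bigr),\qquad \sqrt K\log(h/K)=O(\sqrt h).
\]
Thus $\sn x=O(\sqrt{hb}\,\log(1+K))=O(\Gamma\log(1+\min\{\kappa,h\}))$.

\emph{The factor $\sqrt{\log(1+h)}$.} Suppose $\kappa\ge h^2$, and take $K=h\lceil\log_2(2h)\rceil\le h^2$. Then $L=\Theta(\log(1+h))$ and $K=\Theta(hL)$. We have $b=\Omega(h(d+\log T)/L)=\Omega(L(D+L))$, so $b'=O(b)$. The first two terms of \eqref{eq:alarms} are therefore $O(\sqrt{Lm})$. The third is $O(hL^2)=O(\sqrt m)$, because $m\ge h^2\log T=\Omega(h^3)$.

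\emph{The factor $1+h/\log(1+\kappa)$.} Let $s=\lfloor\frac1{18}\log_2(\kappa/(2C_1))\rfloor$. If $s<1$, then $\kappa=O(1)$ and the first case applies. Otherwise $s=\Omega(\log(1+\kappa))$. Group the levels of the dyadic tree into $\lceil h/s\rceil$ layers of at most $s$ levels. This gives a tree in which each node splits its interval into at most $2^s$ equal parts. Run an independent router from Theorem~\ref{thm:few} at each node.

Given the tapes of its ancestors, each node receives a fixed stream. There are fewer than $T$ nodes, so with probability at least $1-Te^{-m}\ge1-\delta$ all of them have error $O(\sqrt m)$. The global error is the sum of the nodes' error functions, each rescaled to its interval. At any point, at most one node per layer contributes. Hence $\sn x=O(\lceil h/s\rceil\sqrt m)$, and \eqref{eq:Gamma} completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

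It remains to account for the term $\sqrt{\log(1/\delta)}$. We shorten the planar construction of \cite[Lemma 5.2]{RW26} and make it oblivious by guessing the algorithm's replies.

\begin{lemma}\label{lem:lower}
Let $d\ge2$ and $2\le j\le T/4$. For every randomized online algorithm there is a fixed zero-sum input on which the prefix discrepancy is at least $\sqrt j/4$ with probability at least $2^{-j}$.
\end{lemma}

\begin{proof}
For each $\sigma\in\{-1,1\}^j$ we define an input in a fixed plane. Write $S_t=\sum_{i\le t}v_i$ and $Z_t=\sum_{i\le t}\sigma_iv_i$. For $t\le j$, let $v_t$ be a unit vector with $\ip{v_t}{Z_{t-1}}=0$ and $\ip{v_t}{S_{t-1}}\le0$, chosen as a function of $\sigma_1,\dots,\sigma_{t-1}$. Then $|Z_j|=\sqrt j$ and $|S_j|\le\sqrt j$. The other $T-j$ vectors all equal $-S_j/(T-j)$.

Let $k=\lfloor T/2\rfloor$. Call $\sigma$ \emph{correct} if, on its input and for each $t\le j$, the algorithm puts $v_t$ in one of the first $k$ cells exactly when $\sigma_t=1$. For each value of the algorithm's tape, induction on $t$ gives a correct $\sigma$. So some fixed $\sigma$ is correct with probability at least $2^{-j}$.

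When $\sigma$ is correct, the first $k$ cells contain $(j+\sum_t\sigma_t)/2$ of the first $j$ vectors, and these sum to $(S_j+Z_j)/2$. Therefore
\[
 2\res_k=Z_j+\frac{T-2k+\sum_t\sigma_t}{T-j}\,S_j.
\]
The coefficient of $S_j$ has absolute value at most $(j+1)/(T-j)\le1/2$, so $|\res_k|\ge\sqrt j/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $j=\lfloor\min\{T/4,\log(1/\delta)\}\rfloor$. If $j\ge2$, then $2^{-j}>\delta$, and Lemma~\ref{lem:lower} gives
\[
 \OS(d,T,\delta)=\Omega\Bigl(\sqrt{\min\{T,\log(1/\delta)\}}\Bigr).
\]
If $j\le1$, the same bound follows from \eqref{eq:oldlower}. Its right side and that of \eqref{eq:oldlower} sum to $\Omega(\Gamma)$.
\end{proof}

\end{document}
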